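# Implicit LP-Type Problems by Halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Chan, Har-Peled and Jones: an LP-type problem with implicit, decomposable constraints can be solved in expected time proportional to the time needed to test a solution. Earlier proofs run a general LP-type solver on groups of constraints, and import a bound on its number of basis computations. Our algorithm lists the tuples of subproblems that might hold the optimum, and discards half of them, in expectation, with each recursive call.

## 1. Introduction

**LP-type problems.** A linear program with a constant number of variables can be solved in expected linear time by simple randomized algorithms [Sei91, Cla95]. Such algorithms need little geometry. Sharir and Welzl [SW92] isolated the relevant axioms, and the problems that obey them are called *LP-type*.

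**Implicit constraints.** Linear time is too slow when $n$ objects generate many more than $n$ constraints. For example, the points of Tukey depth at least $k$, with respect to $n$ points in the plane, are described by halfplanes whose boundaries pass through pairs of input points. Yet a proposed solution can be tested against all these halfplanes in $O(n\log n)$ time.

Chan [Cha04] showed that if a problem of this kind splits into smaller problems of the same kind, then solving it is asymptotically no harder than testing a solution. This is the main theorem of Chan, Har-Peled and Jones [CHJ22, Section 4]. They use it to compute a Tukey median and the yolk of $n$ points in $\mathbb{R}^d$ in $O(n\log n+n^{d-1})$ expected time, among other applications.

### 1.1. Previous work

**On implicit LP-type problems.** The proofs in [Cha04] and [CHJ22] share a plan; see also Eppstein's account [Epp05].

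1. Regard each subproblem as a single constraint, and verify that these constraints form a new LP-type problem.
2. Run a known LP-type solver on the new problem, implementing its basis computations recursively.
3. Split finely enough that the resulting recurrence has a geometric sum.

The difficulty lies in the second step, which needs a solver that makes very few basis computations. In [CHJ22] this is a variant of Seidel's algorithm. It has a recursion of its own, and its polylogarithmic bound is quoted from earlier work.

**On solvers with few basis computations.** As noted in [CHJ22], one can use Clarkson's algorithm [Cla95] instead. The simplest complete proof we know how to assemble from the literature uses the streamlined version of Brise and Gärtner [BG11]. That algorithm samples constraints by weight and doubles the weights of the violators. Its analysis bounds the growth of the total weight by a sampling lemma, shows that every unsuccessful round doubles a weight in an optimal basis, and compares the two growth rates to bound the stopping time.

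### 1.2. Our results

We prove the same theorem (Theorem 3.5), replacing the first two steps by a loop that only deletes elements from a set. There is no auxiliary LP-type problem, no inner recursion, and no weights. Nor do we measure progress toward the optimal basis: the only quantity tracked is the size of the set. The proof uses no external result.

Several ingredients are borrowed. Recursing on a few subproblems at once, and splitting repeatedly to make the recurrence converge, are due to Chan [Cha99, Cha04]. Solving a sample and testing its solution is Clarkson's idea [Cla95]. The symmetry argument in Lemma 3.3 is standard backward analysis [Sei91], as in the sampling lemma of Gärtner and Welzl [GW01].

The step that we believe is new is to sample and discard *tuples* of subproblems. It relates to Clarkson's reweighting much as the halving algorithm of learning theory relates to Winnow [Lit88].

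**Paper organization.** Section 2 recalls the definitions, Section 3 contains the algorithm and its analysis, and Section 4 concludes. Appendix A reconciles two conventions about infinite values.

## 2. Preliminaries

**Notation.** We write $G+h$ for $G\cup\{h\}$, and $G-h$ for $G\setminus\{h\}$. The $O$ notation hides factors that depend on the constants $\delta,\psi,\eta,\varepsilon,n_0$ introduced below.

**Definition 2.1.** Let $H$ be a set of constraints, and let $f$ map subsets of $H$ to a totally ordered set. A constraint $h$ *violates* $G\subseteq H$ if $f(G+h)>f(G)$. The pair $(H,f)$ is an *LP-type problem* if the following hold for all $F\subseteq G\subseteq H$.

- **Monotonicity.** $f(F)\le f(G)$.
- **Locality.** If $f(F)=f(G)$, then the same constraints violate $F$ and $G$.

A *basis* of $G$ is a minimal subset $b\subseteq G$ with $f(b)=f(G)$. The problem has *combinatorial dimension* at most $\delta$ if every set has a basis and every basis has at most $\delta$ elements. We take $\delta\ge1$.

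A basis $b$ *satisfies* $G$ if $f(b\cup G)=f(b)$. This is the same as saying that no constraint of $G$ violates $b$. One direction is monotonicity. For the other, add the elements of a basis of $b\cup G$ to $b$ one at a time; by locality, the value never changes. In particular, $b$ satisfies a union exactly when it satisfies each part.

## 3. Solving implicit LP-type problems by halving

### 3.1. Settings and basic idea

#### 3.1.1. The instance

Let $(H,f)$ be an LP-type problem of constant combinatorial dimension $\delta$. We are given a space $\Pi$ of inputs, where an input $P$ stands for a set of constraints $g(P)\subseteq H$. For a list $S$ of inputs, put $g(S)=\bigcup_{P\in S}g(P)$. An input is *small* if its size is at most a constant $n_0\ge1$. The hypotheses, for constants $\psi,\eta>1$ and $\varepsilon>0$, are as follows.

- **(P1)** Instances of constant size can be solved in constant time. That is, for a list $S$ of $O(1)$ small inputs, a basis of $g(S)$ can be found in $O(1)$ time.
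- **(P2)** For a basis $b$ and an input $P$ of size $n$, one can test whether $b$ satisfies $g(P)$ in $\mathcal D(n)$ time.
- **(P3)** An input $P$ of size $n>n_0$ can be split, in $\mathcal D(n)$ time, into inputs $P_1,\dots,P_\psi$ of size at most $n/\eta$ with $g(P)=\bigcup_i g(P_i)$.
- **(P4)** $\mathcal D(n)/n^\varepsilon$ is increasing.

**Remark 3.1.** In [CHJ22], (P1) is worded for one small input, alongside a standing assumption that a basis of a few constraints can be computed. When a small input yields $O(1)$ explicit constraints, as in the applications there, this gives (P1) as written above.

Every algorithm, including that of [CHJ22], needs some way to combine constraints from different small inputs, since their separate bases do not suffice. For the smallest enclosing disk, the point $(0,-\frac12)$ is in the basis of neither $\{(\pm1,0),(0,-\frac12)\}$ nor $\{(0,10)\}$, but it is in the basis of their union.

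#### 3.1.2. The idea

Split the problem into pieces, solve a few of them together, and let $b$ be the resulting basis. A piece that $b$ satisfies cannot be thrown away, since it may contain part of the optimal basis.

However, some $\delta$-tuple of pieces contains *all* of the optimal basis, and if $b$ satisfies that tuple, then $b$ is already optimal. So a *tuple* that $b$ satisfies can be thrown away for good.

### 3.2. The algorithm

Let $\ell\ge 1$ be an integer, and put

$$
m=(2\delta^2\psi^\ell)^\delta
\qquad\text{and}\qquad
\rho=\lceil\log_2 m\rceil+2 .
$$

Since $\rho$ grows only linearly with $\ell$, we can fix a constant $\ell$ such that

$$
\rho\le \eta^{\varepsilon\ell}/2. \tag{3.1}
$$

The *pieces* of an input are obtained by applying (P3) to depth $\ell$, leaving small inputs unsplit. An input of size at most $n$ has at most $\psi^\ell$ pieces, each of which is small or has size at most $n/\eta^\ell$.

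The procedure below receives a nonempty list $S$ of at most $2\delta^2$ inputs.

> **solve**$(S)$
>
> 1. If all inputs in $S$ are small, return a basis of $g(S)$, using (P1).
> 2. Let $U$ consist of the pieces of all inputs in $S$. Let $C\leftarrow U^\delta$, the set of all $\delta$-tuples of pieces.
> 3. While $C\neq\emptyset$:
>    - Draw $X_1,\dots,X_{2\delta}$ from $C$, uniformly and independently.
>    - Let $b\leftarrow$ **solve**(the concatenation of $X_1,\dots,X_{2\delta}$).
>    - Delete from $C$ every tuple $X$ such that $b$ satisfies $g(X)$.
> 4. Return $b$.

The concatenation has $2\delta^2$ entries, so the recursive call is legal. The recursion has finite depth, because sizes shrink by a factor of $\eta^\ell$ until they are small. Initially $|C|\le m$. An iteration of the loop is a *round*, and its deletions are decided by testing $b$ once against each piece, using (P2).

### 3.3. Analysis

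**Lemma 3.2.** *The call* **solve**$(S)$ *terminates and returns a basis of $g(S)$.*

*Proof.* Step 1 is correct by (P1). Otherwise, assume by induction that the recursive calls are correct. Every round deletes at least the tuples it drew, so $C$ eventually becomes empty.

A basis of $g(S)=g(U)$ has at most $\delta$ constraints, so it is contained in $g(X^*)$ for some $X^*\in U^\delta$. In the round that deletes $X^*$, we have

$$
f(b)=f\bigl(b\cup g(X^*)\bigr)\ge f\bigl(g(S)\bigr).
$$

As $b$ is a basis and $b\subseteq g(S)$, it is a basis of $g(S)$. It therefore satisfies $g(X)$ for every tuple $X$. Hence this round is the last, and $b$ is returned. ∎

**Lemma 3.3.** *The loop of a call to* **solve** *performs at most $\rho$ rounds in expectation.*

*Proof.* Fix the set $C$ at the start of a round. For the analysis, draw one more tuple $X_0$ from $C$, uniformly and independently. The expected fraction of $C$ that survives the round equals the probability that $X_0$ survives.

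Let $G=\bigcup_{j=0}^{2\delta}g(X_j)$, and call an index $i$ *essential* if $f\bigl(\bigcup_{j\ne i}g(X_j)\bigr)<f(G)$. Some $\delta$ of the sets $g(X_j)$ cover a basis of $G$, and only their indices can be essential. By symmetry, $0$ is essential with probability at most $\delta/(2\delta+1)<1/2$. If $0$ is not essential, then

$$
f(b)=f(G)\ge f\bigl(b\cup g(X_0)\bigr),
$$

and $X_0$ is deleted.

Thus each round at least halves the expected size of $C$. Let $C_t$ be the set after $t$ rounds, with $C_t=\emptyset$ once the loop has ended. Then $\Pr[C_t\neq\emptyset]\le\mathbf E\bigl[|C_t|\bigr]\le m/2^t$, and the expected number of rounds is

$$
\sum_{t\ge0}\Pr[C_t\ne\emptyset]\le\sum_{t\ge0}\min\bigl(1,\,m/2^t\bigr)\le\lceil\log_2m\rceil+2=\rho. \qquad ∎
$$

**Lemma 3.4.** *On a list of inputs of size at most $n$, the expected running time of* **solve** *is $O(\mathcal D(n))$.*

*Proof.* Let $T(n)$ be the worst expected running time over lists in which each input is small or has size at most $n$. For $n\le n_0$, we have $T(n)=O(1)$.

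Let $n>n_0$. There are $O(1)$ pieces and tuples, and $\mathcal D$ is increasing. So Step 2 takes $O(\mathcal D(n))$ time, as does each round apart from its recursive call. Conditioned on everything that precedes it, that call takes expected time at most $T(n/\eta^\ell)$. By Lemma 3.3,

$$
T(n)\le\rho\,T(n/\eta^\ell)+O\bigl(\mathcal D(n)\bigr).
$$

Unroll the recurrence, charging each constant-time base case to the round that called it. By (P4) and (3.1), level $j$ contributes at most a constant times

$$
\rho^j\,\mathcal D\bigl(n/\eta^{j\ell}\bigr)\le\bigl(\rho/\eta^{\varepsilon\ell}\bigr)^j\,\mathcal D(n)\le2^{-j}\,\mathcal D(n).
$$

Summing over $j$ gives $T(n)=O(\mathcal D(n))$. ∎

Applying Lemmas 3.2 and 3.4 to the list consisting of $P$ alone gives the result.

**Theorem 3.5** ([Cha04, CHJ22]). *Let $(H,f)$ be an LP-type problem whose combinatorial dimension is a constant, and let $g:\Pi\to2^H$ obey (P1)–(P4) for some constants $\psi,\eta>1$ and $\varepsilon>0$. Given $P\in\Pi$ of size $n$, one can find a basis of $g(P)$ in $O(\mathcal D(n))$ expected time.*

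## 4. Conclusions

Listing all $\delta$-tuples would be a poor way to solve an explicit linear program, as there are far more tuples than constraints. In the implicit setting, a call sees only constantly many pieces, so the list has constant size (exponential in $\delta$). The expensive violation tests are made per piece, not per tuple. What must be kept small is the number of recursive calls, and halving achieves this directly.

The algorithm is always correct, and it needs neither general position nor uniqueness of bases. The geometric parts of the applications in [CHJ22], namely their violation tests and decompositions, are unaffected.

## A. Conventions about infinite values

Definition 2.1 treats all values alike. The definition in [CHJ22] makes exceptions for $\pm\infty$, and both are removed in the usual way.

**Unbounded sets.** If locality is waived at the value $-\infty$, one starts from an initial basis $b_0$ with $f(b_0)>-\infty$, as in [SW92]. Work with $f'(G)=f(G\cup b_0)$, which is local at every value, and solve the small instances together with $b_0$.

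By minimality, an $f'$-basis $b$ is contained in every $f$-basis of $b\cup b_0$, so the dimension does not grow. Such an $f$-basis is computable in constant time, and it stands in for $b$ in (P2) and in the output. The result is a basis of $b_0\cup g(P)$, just as in [CHJ22]. This is a basis of $g(P)$ when $b_0\subseteq g(P)$.

**Infeasible sets.** If $\delta$ bounds only the size of bases of value less than $+\infty$, run the algorithm with $\delta+1$ in place of $\delta$. To see that this suffices, let $b$ be a nonempty basis of value $+\infty$. Choose $h\in b$ maximizing $f(b-h)$, and let $b'$ be a basis of $b-h$, so that $|b'|\le\delta$. By locality, $h$ violates $b'$. Thus $f(b'+h)$ exceeds the value of every proper subset of $b$. It follows that $b'+h=b$, and $|b|\le\delta+1$.
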